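# The Fomin–Kirillov algebras of affine type D

Claude

*Autonomous unpublished manuscript*

**Abstract.** Blasiak, Liu and Mészáros computed the Hilbert series of the subalgebras of the Fomin–Kirillov algebra attached to finite Dynkin diagrams and to cycles. They conjectured a product formula for the affine diagrams $\tilde D_n$. We prove their formula, for every $n$, for the image of this subalgebra in the Nichols algebra. We also prove that the subalgebra itself is infinite-dimensional for every $n\ge5$, so the conjecture as stated is false. For $n=5$ we determine its Hilbert series. No computer calculation is used.

## 1. Introduction

We work over $\mathbb C$. The Fomin–Kirillov algebra $\mathcal E=\mathcal E_N$ [FK] has generators $x_{ij}=-x_{ji}$ ($1\le i\ne j\le N$) and relations
$$x_{ij}^2=0,\qquad x_{ij}x_{kl}=x_{kl}x_{ij},\qquad x_{ij}x_{jk}+x_{jk}x_{ki}+x_{ki}x_{ij}=0$$
for distinct indices. Its quotient by the radical of its natural bilinear form is the Nichols algebra $\mathcal B=\mathcal B_N$ [MS]. For a graph $G$ on $\{1,\dots,N\}$, let $\mathcal E_G\subseteq\mathcal E$ and $\mathcal B_G\subseteq\mathcal B$ be the subalgebras generated by the edges of $G$.

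**Previous results.** Blasiak, Liu and Mészáros [BLM] found the Hilbert series of $\mathcal E_G$ for $G$ of type $A_n$, $D_n$, $E_6$, $E_7$, $E_8$ and $\tilde A_n$, and, by computer, for graphs with at most five vertices. All these algebras are finite-dimensional. For the tree $\tilde D_n$, which has $n+1$ vertices, they conjectured [BLM, Conjecture 8.2] that the Hilbert series is
$$H_n(t)=\frac{[2n-2]!!}{[2n-3]!!}\cdot\frac{[n][n+1]}{[2]^2[n-1][n-2]}\left[\frac{n^2-n}2\right]^2\left[\frac{n^2-n-2}2\right]^2\prod_{k=1}^{n-3}[k(2n-k-1)].$$
Here $[m]=1+t+\dots+t^{m-1}$ and $[m]!!=[m][m-2]\cdots$. Their evidence came from computations with the bilinear form, which sees only $\mathcal B$.

In 2026, Andruskiewitsch, Angiono, Heckenberger, Lentner, Reiher and Vendramin [A+] proved that $\mathcal B_N$, and hence $\mathcal E_N$, is infinite-dimensional for $N\ge6$. Zhang [Z] found by computer a primitive element of degree 14 in the star subalgebra $\mathcal E_{K_{1,5}}$. It follows that this subalgebra is infinite-dimensional and that $\mathcal E_6\neq\mathcal B_6$. These results do not determine the algebras of type $\tilde D_n$.

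**New results.**

**Theorem A.** *For every $n\ge4$, the Hilbert series of $\mathcal B_{\tilde D_n}$ is $H_n(t)$. In particular, $\dim\mathcal B_{\tilde D_n}=\big(2^{n-4}(n+1)!\big)^2$.*

**Theorem B.** *For every $n\ge5$, the algebra $\mathcal E_{\tilde D_n}$ is infinite-dimensional. Its Hilbert series is rational, and $1\le\operatorname{GKdim}\mathcal E_{\tilde D_n}\le n-4$. For $n=5$ its Hilbert series is*
$$\frac{H_5(t)}{1-t^{14}}=\frac{[6]^2[8]^2[9]^2[10]^2}{(1-t)\,[2][3]^2[7]}.$$

Theorem B has the following consequences.

- $\mathcal E_G$ is infinite-dimensional for every tree $G$ with two vertices of degree at least 3.
- The $\tilde D_n$ with $n\ge5$ form an infinite family of minimal graphs with $\dim\mathcal E_G=\infty$, since their proper subgraphs are of finite Dynkin type.
- The conjectured classification on six vertices [BLM, Conjecture 8.5] is false, because $\tilde D_5$ contains none of the graphs listed there.

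Together, the two theorems also give a computer-free proof that $\mathcal E_6\ne\mathcal B_6$. We do not determine the exact series of $\mathcal E_{\tilde D_n}$ for $n\ge6$, and we do not treat the types $\tilde E$.

**Method.** We deform the relation $x_{ij}^2=0$ to $x_{ij}^2=\lambda$ and adjoin two generators of degree $-1$. At $\lambda=1$ this gives a quotient of $C\rtimes S_N$, where $C$ is a Clifford algebra over $\mathbb C[z_1,\dots,z_N]$. In the Nichols quotient, a second-order operator forces $\prod_a(T-z_a)$ to satisfy a Gegenbauer equation, and this leads to Theorem A. The solution does not have integer coefficients, and this leads to Theorem B.

Heckenberger and Vendramin [HV] used Clifford algebras to study deformations of $\mathcal E_3$ and other small examples. From [BLM] we take the device of joining twin vertices, the cycle relations, and the alcove argument in Proposition 4.2.

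## 2. A flat deformation

Let $F$ be the free algebra on the $x_{ij}=-x_{ji}$. The group $S_N$ acts on $F$ by permuting indices. The algebra $F$ is also $S_N$-graded, with $x_{ij}$ of $S_N$-degree $(ij)$. We write $g_X$ for the $S_N$-degree of a homogeneous element $X$.

Let $\Delta$ be the braided coproduct. The generators are primitive, and $\Delta(XY)=\sum X_{(1)}\,g_{X_{(2)}}(Y_{(1)})\otimes X_{(2)}Y_{(2)}$. A functional $\phi$ on the degree $m$ part $F^m$ defines an operator $\phi_*=(\phi\otimes\mathrm{id})\Delta$, whose restriction to $F^m$ is $\phi$. By coassociativity, products of such operators are again of this form.

Let $\partial_{ab}=-\partial_{ba}$ be the operator attached to the functional $x_{ab}^\vee$ dual to $x_{ab}$. Let $\kappa$ be the functional on $F^2$ that equals 1 on each $x_{ij}^2$ and 0 on products of two different edges. Adjoin a central $S_N$-invariant variable $\lambda$, of degree 2 and trivial $S_N$-degree, and put
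$$\Lambda=\kappa_*+\frac{d}{d\lambda}.$$
Write $\partial_{g(ab)}=\partial_{g(a)g(b)}$. The formula for $\Delta(XY)$ gives
$$\begin{aligned}\partial_{ab}(XY)&=\partial_{ab}(X)\,Y+X\,\partial_{g_X^{-1}(ab)}(Y),\\ \Lambda(XY)&=\Lambda(X)\,Y+X\,\Lambda(Y)-\sum_{a<b}\partial_{ab}(X)\,\partial_{g_X^{-1}(ab)}(Y).\end{aligned}\tag{1}$$

We use three standard facts [MS], [BLM, §3].

- The $\partial_{ab}$ satisfy the defining relations of $\mathcal E$.
- The kernel $\mathcal J$ of $\mathcal E\to\mathcal B$ consists, in degree $d$, of the elements killed by all products of $d$ operators $\partial_{ab}$.
- $\mathcal J=0$ for $N\le4$.

Define the $\mathbb C[\lambda]$-algebra $\hat{\mathcal E}$ by replacing $x_{ij}^2=0$ with $x_{ij}^2=\lambda$ in the presentation of $\mathcal E$. The operators $\partial_{ab}$ and $\Lambda$ kill the defining relations, so they act on $\hat{\mathcal E}$ by (1).

Let $\hat{\mathcal J}$ consist, in degree $d$, of the elements killed by all words of degree $-d$ in the $\partial_{ab}$ and $\Lambda$. By (1) it is an ideal. It is $S_N$-graded and stable under $S_N$, $\partial_{ab}$ and $\Lambda$. Put $\hat{\mathcal B}=\hat{\mathcal E}/\hat{\mathcal J}$. The $\mathbb C[\lambda]$-subalgebras $\hat{\mathcal E}_G$ and $\hat{\mathcal B}_G$ generated by the edges of $G$ are stable under $\partial_{ab}$ and $\Lambda$.

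**Lemma 2.1.** *The commutator $[\Lambda,\partial_{ab}]$ is a linear combination of products of three operators $\partial$.*

*Proof.* We have $[\Lambda,\partial_{ab}]=\psi_*$ for a functional $\psi$ on $F^3$. The commutator is $\mathbb C[\lambda]$-linear and acts on $\hat{\mathcal E}$, so $\psi$ descends to $\mathcal E^3$.

Each term in the iterated coproduct of a monomial involves the same set of indices as that monomial. Hence $\psi$ vanishes on monomials involving more than four indices, and $\mathcal J$ is homogeneous with respect to the set of indices. Since $\mathcal J=0$ for $N\le4$, we get $\psi(\mathcal J^3)=0$. So $\psi$ lies in the span of the triple derivatives. ∎

**Proposition 2.2.**

(a) *For every graph $G$, the algebras $\hat{\mathcal E}_G$ and $\hat{\mathcal B}_G$ are free over $\mathbb C[\lambda]$. Their graded ranks are the Hilbert series of $\mathcal E_G$ and $\mathcal B_G$.*

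(b) *An element of $\hat{\mathcal B}$ killed by all $\partial_{ab}$ lies in $\mathbb C[\lambda]$.*

*Proof.* We have $[\Lambda,\lambda]=1$, and $\Lambda$ is locally nilpotent. So every graded subspace $M\subseteq\hat{\mathcal E}$ stable under $\lambda$ and $\Lambda$ equals $\mathbb C[\lambda]\otimes(M\cap\ker\Lambda)$. Thus reduction modulo $\lambda$ identifies $\ker\Lambda$ with $\mathcal E$, and $\hat{\mathcal E}_G\cap\ker\Lambda$ with $\mathcal E_G$.

By Lemma 2.1, every word in the $\partial_{ab}$ and $\Lambda$ is a combination of words with all the $\Lambda$'s on the right. Hence the same identification takes $\hat{\mathcal J}\cap\ker\Lambda$ to $\mathcal J$. This proves (a).

Suppose that $X$ has degree $d$ and is killed by all $\partial_{ab}$. By Lemma 2.1, every word containing some $\partial_{ab}$ kills $X$. So $X=0$ if $d$ is odd, and $X$ is a multiple of $\lambda^{d/2}$ if $d$ is even. ∎

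For a graded free $\mathbb C[\lambda]$-module $M$, write $M^\circ=M/(\lambda-1)M$. Each graded piece of $M$ injects into $M^\circ$, so homogeneous identities may be checked in $M^\circ$.

**Lemma 2.3.** *The subring of $\hat{\mathcal E}^\circ$ generated over $\mathbb Z$ by the $x_{ij}$ is a free abelian group.*

*Proof.* Let $m_{ij}$ be left multiplication by $x_{ij}$ on $\mathcal E$. For distinct indices, (1) gives
$$\partial_{ij}m_{ij}+m_{ij}\partial_{ij}=1,\qquad \partial_{ij}m_{kl}=m_{kl}\partial_{ij},\qquad \partial_{ij}m_{jk}=-m_{jk}\partial_{ki}.$$
Hence $x_{ij}\mapsto m_{ij}+\partial_{ij}$ defines an action of $\hat{\mathcal E}^\circ$ on $\mathcal E$.

Write a nonzero $X\in\hat{\mathcal E}^\circ$ as a combination of words of length at most $d$, with $d$ minimal. The length $d$ part is nonzero in $\mathcal E$ by minimality, and it is the degree $d$ component of $X\cdot1$. So $X\mapsto X\cdot1$ is injective. It maps the subring into the $\mathbb Z$-span of the monomials in $\mathcal E$. That span is finitely generated and torsion-free in each degree, hence free. ∎

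## 3. The Clifford model

From now on $N=n+1\ge5$ and $x_i=x_{i,i+1}$. Let $\Theta$ be the path $1,2,\dots,N$ together with the edges $\{1,3\}$ and $\{N-2,N\}$. Deleting $\{1,2\}$ and $\{N-1,N\}$ from $\Theta$ leaves the tree $\Gamma=\tilde D_n$.

### 3.1. Adjoining two derivations

Let $A$ be $\hat{\mathcal E}$ or $\hat{\mathcal B}$. Put $\tau=(1\,2)$, $\tau'=(N-1\ N)$, and
$$D=(\mathrm{id}\otimes x_{12}^\vee)\Delta,\qquad D'=(\mathrm{id}\otimes x_{N-1,N}^\vee)\Delta.$$
Then $D(XY)=D(X)\tau(Y)+XD(Y)$, $D^2=0$ and $D\tau=-\tau D$. The same holds with primes, and $D,\tau$ commute with $D',\tau'$. The operators $D,D'$ kill the defining relations, and they commute with $\partial_{ab}$ and $\Lambda$ by coassociativity. They therefore act on $A$.

Let $K$ be the 16-dimensional algebra with pairwise anticommuting generators $p,p',\sigma,\sigma'$ satisfying $p^2=p'^2=0$ and $\sigma^2=\sigma'^2=1$. It acts on $A\otimes K$ by
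$$\sigma\mapsto\tau\otimes\sigma,\qquad p\mapsto1\otimes p-D\otimes\sigma,$$
and by the same formulas with primes. Let $\tilde A$ be the algebra generated by these operators and the left multiplications by $A$. In $\tilde A$ we have
$$\sigma X=\tau(X)\sigma,\qquad pX=Xp-D(X)\sigma\qquad(X\in A),\tag{2}$$
and likewise with primes. Evaluation at $1\otimes1$ shows that $\tilde A=A\otimes K$ as a vector space. The subspace $\tilde A_\Theta=A_\Theta\otimes K$ is a subalgebra. We write $\tilde{\mathcal E}$ and $\tilde{\mathcal B}$ for the two cases of $\tilde A$.

Give $p,p'$ degree $-1$ and trivial $S_N$-degree. Give $\sigma,\sigma'$ degree 0 and $S_N$-degrees $\tau,\tau'$. There is also a parity $|\cdot|$, for which $A$ is even and the four generators of $K$ are odd. The relations admit an odd derivation $\iota$ with $\iota(p)=1$ that kills $A$, $p'$, $\sigma$ and $\sigma'$.

Let $\partial_{ab}$ and $\Lambda$ act on the first factor of $A\otimes K$. Then (1) remains true in $\tilde A$. It suffices to check this for $X\in\{p,p',\sigma,\sigma'\}$. There it follows from (2), because $D,D'$ commute with $\partial_{ab}$ and $\Lambda$, while $g\partial_{ab}g^{-1}=\partial_{g(ab)}$ and $g\Lambda g^{-1}=\Lambda$ for $g\in S_N$.

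**Lemma 3.1.** *The graded rank of $\tilde A_\Theta$ over $\mathbb C[\lambda]$ is that of $A_\Gamma$ multiplied by*
$$h(t)=4(1+t)^2(1+t^{-1})^2.$$

*Proof.* We have $x_{12}x_{23}=x_{23}x_{13}+x_{13}x_{12}$ and $x_{12}x_{13}=x_{23}x_{12}-x_{13}x_{23}$, and there are similar relations at the other end of $\Theta$. Hence $A_\Theta=\sum_{i,j\in\{0,1\}}A_\Gamma\,x_1^ix_{N-1}^j$. The operators $D$ and $D'$ kill $A_\Gamma$, and applying them shows that $A_\Theta$ is a free left $A_\Gamma$-module on these four elements. Finally, $K$ has Hilbert series $4(1+t^{-1})^2$. ∎

### 3.2. The generic algebra

Let $\mathcal H$ be the graded $\mathbb C[\lambda]$-algebra generated by $x_1,\dots,x_{N-1}$ of degree 1 and $p,p'$ of degree $-1$, with relations
$$\begin{gathered}x_i^2=\lambda,\qquad x_ix_{i+1}x_i=x_{i+1}x_ix_{i+1},\qquad x_ix_j=x_jx_i\quad(|i-j|>1),\\ p^2=p'^2=pp'+p'p=0,\qquad px_i=x_ip\quad(i\ne1),\qquad p'x_i=x_ip'\quad(i\ne N-1),\\ (x_1p)^2+(px_1)^2=1=(x_{N-1}p')^2+(p'x_{N-1})^2.\end{gathered}$$

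These relations hold in $\tilde A$. The braid relation follows from a three-term relation $ab+bc+ca=0$ by comparing its right multiple by $a$ with its left multiple by $b$. The last line says that $\sigma=x_1p-px_1$ and $\sigma'=x_{N-1}p'-p'x_{N-1}$ have square 1.

Since $x_{13}=\sigma x_2\sigma$ and $x_{N-2,N}=\sigma'x_{N-2}\sigma'$, we obtain surjections
$$\mathcal H\twoheadrightarrow\tilde{\mathcal E}_\Theta\twoheadrightarrow\tilde{\mathcal B}_\Theta .$$
The parity and $\iota$ are also defined on $\mathcal H$, compatibly with these maps.

Write $\{X,Y\}=XY+YX$. Let $C$ be the Clifford algebra over $\mathbb C[z_1,\dots,z_N]$ with generators $p_a,p_a'$ ($1\le a\le N$) and relations, for $a\ne b$,
$$p_a^2=p_a'^2=0,\qquad\{p_a,p_b\}=\{p'_a,p'_b\}=1,\qquad\{p_a,p'_b\}=0,\qquad\{p_a,p'_a\}=z_a.$$
It is free of rank $4^N$, and $S_N$ acts on it by permuting indices.

Let $W$ be the affine Weyl group of type $\tilde C_N$, acting on $\mathbb R^N$. Its simple reflections are $r_0:u_1\mapsto-u_1$, the adjacent transpositions $r_1,\dots,r_{N-1}$, and $r_N:u_N\mapsto1-u_N$. Its reflecting hyperplanes are $u_a\pm u_b\in\mathbb Z$ and $2u_a\in\mathbb Z$. We have
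$$W=\mathbb Z^N\rtimes W_0=D_\infty^N\rtimes S_N,$$
where $W_0=\langle r_0,\dots,r_{N-1}\rangle$ and $D_\infty$ is the infinite dihedral group.

Choose a reduced word for each $w\in W$. Let $T_w\in\mathcal H$ be obtained from it by substituting $p,x_i,p'$ for $r_0,r_i,r_N$. The *weight* of a word is its number of letters $p$ and $p'$.

**Proposition 3.2.** *The $T_w$ form a $\mathbb C[\lambda]$-basis of $\mathcal H$. The assignment $x_i\mapsto(i\ i+1)$, $p\mapsto p_1$, $p'\mapsto p'_N$ gives an isomorphism $\mathcal H^\circ\cong C\rtimes S_N$. The graded rank of $\mathcal H$ over $\mathbb C[\lambda]$ is*
$$[N]!\ \prod_{i=-1}^{N-2}(1+t^i)^2\Big/\prod_{i=N-3}^{2N-4}(1-t^i).\tag{3}$$

*Proof.* Modulo shorter words, the generators square to zero and satisfy the braid relations of $W$ up to sign. By Tits' solution of the word problem, the $T_w$ span $\mathcal H$. This rewriting never increases weight.

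The stated assignment respects the relations. The image of $T_w$ is a product of letters $p_a,p'_a$, followed by the image of $w$ in $S_N$. The letters with index $a$ correspond to the hyperplanes $2u_a\in\mathbb Z$ crossed by the reduced word. They therefore spell the reduced word of the $a$-th component of $w$ in $D_\infty^N$.

Filter $C$ by giving $p_a,p_a'$ weight 1 and $z_a$ weight 2. The associated graded algebra is the super tensor product of $N$ copies of $\mathbb C\langle p,p'\rangle/(p^2,p'^2)$, and each copy has the alternating words as a basis. So the images of the $T_w$ form a basis of $C\rtimes S_N$. This proves the first two claims.

By Macdonald [M], the Poincaré series of $W$ with parameter $\alpha$ for $r_0$, $t$ for $r_1,\dots,r_{N-1}$ and $\beta$ for $r_N$ is
$$[N]!\prod_{i=0}^{N-1}\frac{(1+\alpha t^i)(1+\beta t^i)}{1-\alpha\beta t^{N-1+i}}.$$
Setting $\alpha=\beta=t^{-1}$ is legitimate because $N>3$, and it gives (3). ∎

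In particular, $\mathcal H$ is bounded below and has finite-dimensional graded pieces. From now on, permutations in $\mathcal H^\circ$ or $\tilde A^\circ$ mean elements of the group generated by the $x_i$. We write $s_{ab}$ for its transpositions and $w_0$ for its longest element. We put
$$e_k=e_k(z_1,\dots,z_N),\qquad d_k=k(2N-3-k),$$
where $e_k$ is the elementary symmetric polynomial. The $d_k$ are even, and
$$0=d_0<d_1<\dots<d_{N-3}=d_N<d_{N-2}=d_{N-1}.$$

## 4. Volume elements and a Hilbert series

For $\epsilon=\pm1$ put $v_a^\epsilon=p_a+\epsilon p'_a$. Every $v_a^+$ anticommutes with every $v_b^-$. The Gram matrix $M^\epsilon=(\frac12\{v_a^\epsilon,v_b^\epsilon\})$ has diagonal entries $\epsilon z_a$, and all its other entries are 1.

For $S\subseteq\{1,\dots,N\}$, let $V_S^\epsilon=\bigwedge_{a\in S}v_a^\epsilon$ be the antisymmetrized product. As in any Clifford algebra, $(V_S^\epsilon)^2=\pm\det M_S^\epsilon$, where $M_S^\epsilon$ is the principal submatrix. Define
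$$V_\epsilon=V^\epsilon_{\{1,\dots,N\}},\qquad U_\epsilon=\iota(V_\epsilon)=\sum_{|S|=N-1}\pm V_S^\epsilon,\qquad P_k=\sum_{|S|=k}\det M_S^+.$$
Note that $P_k-e_k$ is a linear combination of the $e_j$ with $j\le k-2$.

We will use the operators
$$L_a(Y)=p_aY+(-1)^{|Y|}\epsilon Yp'_a,\qquad L'_a(Y)=\epsilon p'_aY+(-1)^{|Y|}Yp_a .$$
If $Y$ lies in the algebra generated by the $v_b^\epsilon$, then $Y$ supercommutes with $v_a^{-\epsilon}$. For such $Y$,
$$L_a(Y)=L'_a(Y)=\tfrac12\big(v^\epsilon_aY+(-1)^{|Y|}Yv^\epsilon_a\big)=v_a^\epsilon\wedge Y.\tag{4}$$

**Lemma 4.1.** *The elements $V_\epsilon w_0$, $U_\epsilon w_0$ and $P_k$ of $\mathcal H^\circ$ lift to homogeneous elements $\hat V_\epsilon$, $\hat U_\epsilon$ and $\hat P_k$ of $\mathcal H$, of degrees $d_N/2$, $d_{N-1}/2$ and $d_k$ respectively.*

*Proof.* By (4), $V_S^\epsilon$ is a signed sum of monomials $m$ indexed by the decompositions $S=I\sqcup J$. Here $m$ is the product of the $p_a$ for $a\in I$ in increasing order, followed by the product of the $p'_a$ for $a\in J$ in decreasing order.

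Write permutations in one-line notation and start from the identity. Move the elements of $I$ to the front one at a time, in increasing order. Then move the elements of $J$ to the back one at a time, in decreasing order. Let $u$ be the resulting permutation. Every adjacent swap in this process creates an inversion. Since $wpw^{-1}=p_{w(1)}$ and $wp'w^{-1}=p'_{w(N)}$, the element $mu$ is a word with $\ell(u)$ letters $x_i$ and $|S|$ letters $p,p'$.

Thus $mw_0=(mu)(u^{-1}w_0)$ is a word of degree $\binom N2-|S|$. This gives $\hat V_\epsilon$ and $\hat U_\epsilon$.

Let $*$ be the antiautomorphism that reverses words. Then $(V_S^+)^2=\pm V_S^+(V_S^+)^*$ is a signed sum of terms
$$m\,m'^*=(mu)(u^{-1}u')(m'u')^*.$$
Such a term has $\ell(u)+\ell(u^{-1}u')+\ell(u')$ letters $x_i$. Each pair of indices contributes 0 or 2 to this sum, and a pair disjoint from $S$ contributes 0. If $|S|=k$, the degree of the word is therefore even and at most
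$$2\tbinom N2-2\tbinom{N-k}2-2k=d_k.$$
Multiplying the words by suitable powers of $\lambda$ gives $\hat P_k$. ∎

The $\hat P_k$ are central, and $Z=\mathbb C[\lambda,\hat P_1,\dots,\hat P_N]$ is a polynomial ring.

**Proposition 4.2.** *$\mathcal H$ is a free $Z$-module of finite rank.*

*Proof.* Let $\mathcal N$ be the associated graded algebra of $\mathcal H/\lambda\mathcal H$ for the weight filtration. In $\mathcal N$, the product $T_uT_v$ is $\pm T_{uv}$ if the lengths add, and is 0 otherwise.

Put $\omega_k=(0^{N-k},1^k)$, and let $t_\nu$ denote translation by $\nu$. For $\nu\in W_0\omega_k$, counting hyperplanes shows that $T_{t_\nu}$ has weight $2k$ and degree $d_k$. Expand $e_k$ using $z_a=p_ap_a'+p'_ap_a$. We find that the leading term of $\hat P_k$ in $\mathcal N$ is the central element
$$\bar P_k=\sum_{\nu\in W_0\omega_k}\pm T_{t_\nu}.$$

Let $\mathfrak a$ be the fundamental alcove and $\mathfrak c$ the chamber $0<u_1<\dots<u_N$. Let $\Pi=\{\sum c_k\omega_k:0<c_k<1\}$. The parallelepiped $\Pi$ is bounded by reflecting hyperplanes and has volume 1, so it contains exactly $|W_0|$ alcoves.

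Consider the right ideal of $\mathcal N$ generated by $p,x_1,\dots,x_{N-1}$ and the $\bar P_k$. It contains every $T_w$ with $w\mathfrak a\not\subseteq\mathfrak c$. These include all terms of $\bar P_k$ except $T_{t_{\omega_k}}$, so the ideal contains $T_{t_{\omega_k}}$ too.

If $w\mathfrak a$ lies in $\mathfrak c$ but not in $\Pi$, then $w=t_{\omega_k}w'$ for some $k$, with $w'\mathfrak a\subseteq\mathfrak c$. The lengths add, so $T_w$ also lies in the ideal. The quotient by the ideal therefore has dimension at most $|W_0|$.

By the graded Nakayama lemma, $\mathcal N$ is generated over $\mathbb C[\bar P_1,\dots,\bar P_N]$ by the $|W_0|^2$ elements $T_uT_w$ with $u\in W_0$ and $w\mathfrak a\subseteq\Pi$. Induction on weight, and then on degree, shows that the same elements generate $\mathcal H$ over $Z$.

Now $\mathcal H^\circ=C\rtimes S_N$ is free over $Z^\circ=\mathbb C[e_1,\dots,e_N]$ of rank $4^N(N!)^2=|W_0|^2$. So these generators satisfy no relation at $\lambda=1$. Hence they satisfy no homogeneous relation over $Z$. ∎

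**Proposition 4.3.** *The algebra $\mathcal R=\mathcal H/(\hat V_+,\hat V_-,\hat U_+,\hat U_-)$ is free over $\mathbb C[\lambda,\hat P_1,\dots,\hat P_{N-4}]$, with graded rank $h(t)H_n(t)$. Its rank is $(2^{N-2}N!)^2$.*

*Proof.* **Normality.** We have $V_\epsilon v_a^\epsilon=(-1)^{N-1}v_a^\epsilon V_\epsilon$ and $V_\epsilon v_a^{-\epsilon}=(-1)^Nv_a^{-\epsilon}V_\epsilon$. Also $V_\epsilon$ anticommutes with every transposition. Hence
$$\hat V_\epsilon x_i=-x_{N-i}\hat V_\epsilon,\qquad \hat V_\epsilon p=\pm p'\hat V_\epsilon,\qquad \hat V_\epsilon p'=\pm p\hat V_\epsilon.$$
So $\hat V_\epsilon$ is normal. Applying $\iota$ to these identities shows that $\hat U_\epsilon$ is normal modulo $\hat V_\epsilon$.

**Squares.** We have $U_\epsilon=\pm\bigwedge_{a<N}(v_a^\epsilon-v_N^\epsilon)$. Expanding the two Gram determinants gives
$$\begin{aligned}\pm V_\epsilon^2&=e_N-e_{N-2}+2\epsilon e_{N-3}-\cdots,\\ \pm U_\epsilon^2&=e_{N-1}(z_1-\epsilon,\dots,z_N-\epsilon)=e_{N-1}-2\epsilon e_{N-2}+\cdots,\end{aligned}$$
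where the dots are linear combinations of the $e_j$ with smaller index. Consequently, modulo $\lambda Z$,
$$\pm\hat V_+^2\equiv\hat P_N,\qquad\pm\hat V_-^2\equiv\hat P_N-4\hat P_{N-3},\qquad\pm\hat U_\epsilon^2\equiv\hat P_{N-1}-2\epsilon\hat P_{N-2}.$$
So these four squares, together with $\lambda,\hat P_1,\dots,\hat P_{N-4}$, are polynomial generators of $Z$.

**Quotients.** Suppose that a graded algebra $R$ is finite and free over a central, positively graded polynomial ring $\mathbb C[c_1,\dots,c_r]$. Let $y$ be homogeneous and normal, with $y^2=c_1$. Then $y$ is a non-zero-divisor, and
$$0\to R\xrightarrow{\,y\,}R\to R/yR\to0$$
is exact. So $R/yR$ is a $\mathbb C[c_2,\dots,c_r]$-module of depth $r-1$, hence is free. Its Hilbert series is $1-t^{\deg y}$ times that of $R$.

Apply this to $\hat V_+,\hat V_-,\hat U_+,\hat U_-$ in turn, starting from Proposition 4.2. By (3), $\mathcal R$ is free with graded rank
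$$[N]!\ \prod_{i=-1}^{N-2}(1+t^i)^2\cdot\frac{[d_N/2]^2\,[d_{N-1}/2]^2\prod_{k=1}^{N-4}[d_k]}{\prod_{i=N-3}^{2N-4}[i]}.$$
Substituting $N=n+1$ and $\prod_{i=1}^{n-1}(1+t^i)=[2n-2]!!/[n-1]!$ turns this into $h(t)H_n(t)$. Since $\prod_{k=1}^Nd_k=N!\prod_{i=N-3}^{2N-4}i$, its value at $t=1$ is $4^N(N!)^2/16$. ∎

## 5. Relations in the Fomin–Kirillov algebra

**Proposition 5.1.** *In $\tilde{\mathcal E}^\circ$ we have $e_1=0$ and $V_\pm=U_\pm=0$. Hence $\tilde{\mathcal E}_\Theta$ is a quotient of $\mathcal R/(\hat P_1)$.*

*Proof.* We use the additional generator $x_0=x_{N1}$. It commutes with $p$, $p'$ and $x_2,\dots,x_{N-2}$. For $a\ne b$, choose $u\in S_N$ with $u(1)=a$ and $u(N)=b$, and put
$$\theta_{ab}=ux_0u^{-1}s_{ab}.$$
This does not depend on $u$. Since $ux_0u^{-1}$ commutes with $p_a$ and $p_b'$,
$$p_a\theta_{ab}=\theta_{ab}p_b,\qquad p'_b\theta_{ab}=\theta_{ab}p'_a.\tag{5}$$

By [BLM, Lemma 7.4], the cycle relation
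$$x_1\cdots x_{N-1}+\sum_{j=1}^{N-1}x_{j+1}\cdots x_{N-1}\,x_0\,x_1\cdots x_{j-1}=0$$
holds, and so does its reversal. The proof there uses only the commutation and three-term relations, so it is valid in $\hat{\mathcal E}$.

The $j$-th summand equals $\theta_{1,j+1}\,x_1\cdots x_{N-1}$, and its reversal equals $\theta_{jN}\,x_{N-1}\cdots x_1$. Conjugating by $S_N$, we get
$$\sum_{b:\,b\ne a}\theta_{ab}=-1,\qquad\sum_{a:\,a\ne b}\theta_{ab}=-1.\tag{6}$$

By (5), $p_a\theta_{ab}p'_a+p'_b\theta_{ab}p_b=\theta_{ab}\{p_b,p'_a\}=0$. Summing over $a\ne b$ and using (6) gives $e_1=0$.

Next, $\{p_a,p_b\}=\{p_a',p_b'\}=1$ implies that the operators $L'_a$ anticommute on all of $\tilde{\mathcal E}^\circ$. By (4) and (6),
$$\pm V_\epsilon=L'_2\cdots L'_NL_1(1)=-\sum_{b=2}^NL'_2\cdots L'_NL_1(\theta_{1b}).$$
By (5), $L_1(\theta_{1b})=\theta_{1b}y$ with $y=p_b+\epsilon p'_1$, and
$$L'_b(\theta_{1b}y)=\theta_{1b}(\epsilon p'_1y-yp_b)=0.$$
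So every summand vanishes and $V_\epsilon=0$. Applying $\iota$ gives $U_\epsilon=0$. ∎

## 6. The Gegenbauer equation

Let $E$ be the operator on $\tilde A$ that multiplies a homogeneous element by its degree. Then $\Omega=E-2\lambda\Lambda$ commutes with $\lambda$, so it acts on $\tilde A^\circ$. By (1), there it satisfies
$$\Omega(XY)=\Omega(X)Y+X\Omega(Y)+2\sum_{a<b}\partial_{ab}(X)\,\partial_{g_X^{-1}(ab)}(Y).\tag{7}$$
Also $\Omega x_i=x_i$, $\Omega p=-p$ and $\Omega p'=-p'$.

**Proposition 6.1.** *In $\tilde A^\circ$, for $1\le k\le N$ and with $e_{-1}=0$,*
$$\partial_{ab}e_k=0,\qquad\Omega e_k=d_ke_k+(N-k+2)(N-k+1)\,e_{k-2}.$$

*Proof.* Let $s=x_i$. Let $X$ have trivial $S_N$-degree and satisfy $\partial_{i,i+1}X=0$. Then (1) and (7) give
$$\partial_{ab}(sXs)=s\,\partial_{s(ab)}(X)\,s+\partial_{ab}(s)(Xs-sX),\qquad\Omega(sXs)=s\,\Omega(X)\,s+2sXs-2X.$$
Apply these inductively to $p_{c+1}=x_cp_cx_c$ and $p'_c=x_cp'_{c+1}x_c$. For $a<b$ we obtain
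$$\partial_{ab}p_c=\delta_{bc}\,[s_{ab},p_b],\qquad\partial_{ab}p'_c=\delta_{ac}\,[s_{ab},p'_a],$$
$$\Omega p_c=(2c-3)p_c-2\sum_{j<c}p_j,\qquad\Omega p'_c=(2N-2c-1)p'_c-2\sum_{j>c}p'_j.$$
No $\partial_{ab}$ is nonzero on both $p_c$ and $p'_c$. Hence (7) gives $\Omega z_c=(2N-4)z_c$.

Fix $a<b$, and put $\alpha=p_a-p_b$, $\alpha'=p'_a-p'_b$ and $\rho=s_{ab}(z_a-\alpha\alpha')$. Then
$$\partial_{ab}z_a=\{p_a,s_{ab}\alpha'\}=\rho,\qquad\partial_{ab}z_b=-\{s_{ab}\alpha,p'_b\}=-\rho,$$
and $\partial_{ab}z_c=0$ for every other $c$. Since $\rho z_b=z_a\rho$, the operator $\partial_{ab}$ kills both $z_a+z_b$ and $z_az_b$. Hence it kills $e_k$.

We have $\alpha^2=\alpha'^2=-1$ and $\{\alpha,\alpha'\}=z_a+z_b$. Therefore
$$\rho^2=(z_b-\alpha\alpha')(z_a-\alpha\alpha')=z_az_b-1.$$
Write $z_S=\prod_{a\in S}z_a$, with $|S|=k$. By (7),
$$\Omega z_S=k(2N-4)z_S-2\sum_{\{a,b\}\subseteq S}(z_az_b-1)z_{S\setminus\{a,b\}}=d_kz_S+2\sum_{\{a,b\}\subseteq S}z_{S\setminus\{a,b\}}.$$
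Summing over $S$ finishes the proof. ∎

Define rational numbers $c_k$ by $c_{-1}=0$, $c_0=1$ and
$$d_kc_k+(N-k+2)(N-k+1)c_{k-2}=0\qquad(1\le k\le N).\tag{8}$$
Put $f(T)=\sum_k(-1)^kc_kT^{N-k}$.

**Lemma 6.2.** *We have $f=(T^2-1)^2q$, where $q$ has $N-4$ distinct roots, all in $(-1,1)$. If $N\ge6$, then some $c_k$ is not an integer.*

*Proof.* Recursion (8) says that $f$ is the unique monic solution of degree $N$ of
$$(1-T^2)f''+2Tf'+N(N-3)f=0.$$
Substituting $f=(T^2-1)^2q$ turns this into
$$(1-T^2)q''-6Tq'+(N-4)(N+1)q=0.$$
The Gegenbauer polynomial $C^{(5/2)}_{N-4}$ solves this equation, and its roots are simple and lie in $(-1,1)$ [S, §§3.3, 4.7]. This proves the first claim.

If $N\ge6$, then $q$ has a nonzero root. So the product of the nonzero roots of $f$ has absolute value strictly between 0 and 1. Up to sign, this product is a coefficient of $f$. ∎

## 7. Proof of Theorem A

**Upper bound.** By Propositions 2.2(b) and 6.1, each $e_k\in\tilde{\mathcal B}^\circ$ lies in $K$. The eigenvalues of $\Omega$ on $K$ are $0$, $-1$ and $-2$. If $e_{k-2}=c_{k-2}$, then $\Omega(e_k-c_k)=d_k(e_k-c_k)$ with $d_k>0$, so $e_k=c_k$. By induction,
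$$\prod_{a=1}^N(T-z_a)=f(T)\qquad\text{in }\tilde{\mathcal B}^\circ[T].\tag{9}$$

Hence $\hat P_k=\gamma_k\lambda^{d_k/2}$ in $\tilde{\mathcal B}$, for some scalars $\gamma_k$. By Proposition 5.1, $\tilde{\mathcal B}_\Theta$ is a quotient of
$$\mathcal Q=\mathcal R\big/\big(\hat P_k-\gamma_k\lambda^{d_k/2}:1\le k\le N-4\big).$$
By Proposition 4.3, $\mathcal Q$ is free over $\mathbb C[\lambda]$, with graded rank $h(t)H_n(t)$ and rank $(2^{N-2}N!)^2$.

**Lower bound.** Let $M$ be a simple module of the nonzero finite-dimensional algebra $\tilde{\mathcal B}_\Theta^\circ$. Let $M_\zeta\ne0$ be a joint eigenspace of $z_1,\dots,z_N$. By (9), the entries of $\zeta$ are the roots of $f$, counted with multiplicity. By Lemma 6.2, the $S_N$-orbit of $\zeta$ has $N!/4$ elements. So
$$\dim M\ge\tfrac14N!\,\dim M_\zeta.$$

Let $\zeta_a=\zeta_b=1$ and $\zeta_c=\zeta_d=-1$ be the repeated entries. The space $M_\zeta$ is preserved by $s=s_{ab}$, by $s'=s_{cd}$, and by the Clifford algebra $C$ specialized at $z=\zeta$.

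The Gram matrix $M^\epsilon$ is the all-ones matrix plus a diagonal matrix with exactly two zero entries. Hence the radical of the $2N$-dimensional quadratic space is spanned by $v_a^+-v_b^+$ and $v_c^--v_d^-$. The subspace fixed by $s$ and $s'$ has dimension $2N-4$. It is an orthogonal direct summand that meets the radical trivially, so it is nondegenerate.

Choose an orthonormal basis $\eta_1,\dots,\eta_{2N-4}$ of this subspace, and put
$$\eta=\eta_1\cdots\eta_{2N-4},\qquad\beta=v_a^--v_b^-,\qquad\beta'=v_c^+-v_d^+.$$
The vectors $\beta,\beta'$ are orthogonal to each other and to the $\eta_i$, and $\beta^2=\beta'^2=-4$. The element $s$ anticommutes with $\beta$ and commutes with $\beta'$. The element $s'$ commutes with $\beta$ and anticommutes with $\beta'$. It follows that the three families
$$\{\eta_1,\dots,\eta_{2N-4}\},\qquad\{s,\ \beta\eta\},\qquad\{s',\ \beta'\eta s\}$$
commute with one another. Each family consists of pairwise anticommuting operators whose squares are nonzero scalars. Together they generate
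$$\mathrm{Mat}_{2^{N-2}}(\mathbb C)\otimes\mathrm{Mat}_2(\mathbb C)\otimes\mathrm{Mat}_2(\mathbb C).$$
Thus $\dim M_\zeta\ge2^N$ and $\dim M\ge2^{N-2}N!$.

**Conclusion.** We have $\dim\tilde{\mathcal B}_\Theta^\circ\ge(\dim M)^2\ge\operatorname{rank}\mathcal Q$. So the surjection $\mathcal Q\to\tilde{\mathcal B}_\Theta$ of free $\mathbb C[\lambda]$-modules is an isomorphism, and
$$\tilde{\mathcal B}_\Theta^\circ\cong\mathrm{Mat}_{2^{N-2}N!}(\mathbb C).\tag{10}$$
By Lemma 3.1 and Proposition 2.2(a), the Hilbert series of $\mathcal B_\Gamma$ is $H_n(t)$. Since $h(1)=64$, its dimension is $(2^{N-5}N!)^2$. ∎

## 8. Proof of Theorem B

**Upper bound on growth.** By Propositions 4.3 and 5.1, $\tilde{\mathcal E}_\Theta/\lambda\tilde{\mathcal E}_\Theta$ is a finitely generated graded module over $\mathbb C[\hat P_2,\dots,\hat P_{N-4}]$. This polynomial ring has $N-5=n-4$ variables. By Lemma 3.1 and Proposition 2.2(a), the Hilbert series of the module is $h(t)$ times that of $\mathcal E_\Gamma$. So the latter is rational, and $\operatorname{GKdim}\mathcal E_\Gamma\le n-4$.

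**Integrality.** We claim:

(∗) *If $c\in\mathbb Q$ and $e_k-c$ is nilpotent in $\tilde{\mathcal E}^\circ$, then $c\in\mathbb Z$.*

Let $\mathcal L\subseteq\tilde{\mathcal E}^\circ$ be the subring generated over $\mathbb Z$ by the $x_{ij}$ and $p,p',\sigma,\sigma'$. By (2), it is a direct sum of 16 copies of the ring in Lemma 2.3, so it is a free abelian group. It contains every $z_a$, and hence $e_k$.

Take the last nonzero power of $e_k-c$, allowing the zeroth power, and clear denominators. This gives a nonzero $Y\in\mathcal L$ with $e_kY=cY$. Then $c^mY\in\mathcal L$ for all $m$, which forces $c\in\mathbb Z$. This proves (∗).

**Infinite dimension.** Let $N\ge6$, and suppose that $\mathcal E_\Gamma$ is finite-dimensional. Then so is $\tilde{\mathcal E}_\Theta^\circ$, and so is its commutative subalgebra $\mathcal Z$ generated by the $e_k$.

By Proposition 6.1 and (7), $\Omega$ restricts to a derivation of $\mathcal Z$. Every derivation of a finite-dimensional commutative $\mathbb C$-algebra has image in the nilradical. So, modulo the nilradical, the $e_k$ satisfy recursion (8). Hence every $e_k-c_k$ is nilpotent, and by (∗) every $c_k$ is an integer. This contradicts Lemma 6.2.

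Thus $\mathcal E_\Gamma$ is infinite-dimensional. Being finitely generated, it has Gelfand–Kirillov dimension at least 1.

**The case $n=5$.** Here $N=6$, $f=(T^2-1)^2(T^2-\frac17)$ and $c_2=-\frac{15}7$. Put $\pi=e_2+\frac{15}7$. By (∗), $\pi$ is not nilpotent in $\tilde{\mathcal E}^\circ$. Since $\Omega(\pi^m)=14m\,\pi^m$, its powers are linearly independent there.

Let $\mathcal R'=\mathcal R/(\hat P_1)$. By Proposition 4.3, $\mathcal R'^\circ$ is free over $\mathbb C[\pi]$ of rank $(2^4\cdot6!)^2$. Its fibre at $\pi=0$ surjects onto $\tilde{\mathcal B}_\Theta^\circ$, which has the same dimension. By (10), this fibre is a full matrix algebra.

The natural map
$$\mathcal R'^\circ\otimes_{\mathbb C[\pi]}(\mathcal R'^\circ)^{\mathrm{op}}\to\operatorname{End}_{\mathbb C[\pi]}(\mathcal R'^\circ)$$
is therefore bijective at $\pi=0$, and hence over $\mathbb C(\pi)$. So $\mathcal R'^\circ\otimes_{\mathbb C[\pi]}\mathbb C(\pi)$ is simple. It follows that every nonzero ideal of $\mathcal R'^\circ$ contains a nonzero polynomial in $\pi$.

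The powers of $\pi$ are independent in $\tilde{\mathcal E}^\circ$, so the surjection $\mathcal R'^\circ\to\tilde{\mathcal E}_\Theta^\circ$ is injective. Hence $\mathcal R'\cong\tilde{\mathcal E}_\Theta$. The graded rank of $\mathcal R'$ over $\mathbb C[\lambda]$ is $h(t)H_5(t)/(1-t^{14})$. Dividing by $h(t)$, as in Lemma 3.1, gives the stated Hilbert series. ∎
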